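\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathbf B}
\newcommand{\rL}{\mathrm L}
\newcommand{\rE}{\mathrm E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\newcommand{\Cdec}{\mathcal C_{\text{\rm anti-free}}}
\newcommand{\Ma}{M_{\mathrm{alg}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\an}{\mathrm{an}}

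\begin{document}

\title[Kurosh-type rigidity for free products]{A short proof of Kurosh-type rigidity for free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Ueda proved that a free product of nonamenable factors, over any index set and with respect to any faithful normal states, determines its components when each of them is nonprime, is nonfull, or has a suitable regular subalgebra, such as a Cartan subalgebra. We prove their theorem in full by a short argument on the Fock space of the free product. The main new step treats regular amenable subalgebras by minimizing a quadratic form over a convex set of completely positive maps. It replaces the normalizer theorems of Popa--Vaes, Ioana and Vaes, and uses neither weak compactness nor the continuous core.
\end{abstract}

\maketitle

\section{Introduction and statement of the Main Theorem}

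Kurosh-type rigidity for von Neumann algebras began with Ozawa \cite{Oz06}, who recovered the components of a tracial free product of finitely many weakly exact, nonamenable, nonprime ${\rm II_1}$ factors. Ioana--Peterson--Popa \cite{IPP08} did the same for weakly rigid factors and Peterson \cite{Pe09} for nonamenable $\rL^2$-rigid factors, while Asher \cite{As09} allowed nontracial states. Houdayer--Ueda \cite{HU16b} then obtained a single theorem for arbitrary index sets, arbitrary states and factors of arbitrary type.

Their proof passes to the continuous core, reduces infinite index sets to finite ones, and requires a structure theorem for factors with property Gamma. Its deepest ingredient is a semifinite version of the theorem of Ioana \cite{Io15} and Vaes \cite{Va14} on normalizers in amalgamated free products. That theorem rests on the dichotomy of Popa--Vaes \cite{PV14}, and so on the weak amenability of free groups and the weak compactness method of Ozawa--Popa \cite{OP10}. Other approaches to Kurosh-type theorems have since been found under exactness assumptions \cite{DK22, DP23, TY25}. We know of no other proof for the whole class considered in \cite{HU16b}, which is the following.

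\begin{definition}
The class $\Cdec$ consists of the nonamenable factors $Q$ with separable predual that satisfy one or more of these conditions.
\begin{itemize}
\item[(i)] $Q$ is a tensor product of two diffuse factors.
\item[(ii)] $Q'\cap Q^\omega$ is diffuse for some nonprincipal ultrafilter $\omega$ on $\mathbf N$.
\item[(iii)] $Q$ has a regular, finite, amenable subalgebra $A$ with expectation such that $A'\cap Q=\cZ(A)$.
\item[(iv)] $Q$ is of type ${\rm II_1}$ and has a regular diffuse subalgebra with relative property (T).
\end{itemize}
\end{definition}

\begin{maintheorem}[Houdayer--Ueda]
Let $(M_i)_{i\in I}$ and $(N_j)_{j\in J}$ be nonempty families in $\Cdec$. Form the free products $M=\ast_{i\in I}M_i$ and $N=\ast_{j\in J}N_j$ with respect to arbitrary faithful normal states. Suppose that $M\cong N$, and identify the two algebras.
\begin{enumerate}
\item There is a bijection $\alpha:I\to J$ such that $M_i$ is stably isomorphic to $N_{\alpha(i)}$ for every $i$. In particular $|I|=|J|$.
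\item If every $M_i$ is of type ${\rm III}$, there is exactly one bijection $\alpha:I\to J$ such that $M_i$ is unitarily conjugate to $N_{\alpha(i)}$ in $M$ for every $i$.
\end{enumerate}
\end{maintheorem}

Besides textbook material, our proof uses four general facts, none of them about free products. They are the intertwining criterion (Theorem \ref{thm-intertwining}), the existence of states with diffuse centralizer, the existence of centralizing sequences in case (ii), and the bimodule form of the definition of relative property (T). Each is stated below.

We describe the strategy. Let $q_j$ be the projection of $\rL^2(M)$ onto the words that do not begin in $N_j$. We call {\em mean} a unital completely positive map on $\B(\rL^2(M))$ that fixes $M$ pointwise. It plays the role of a probability measure on the compactified Bass--Serre tree. A mean $\Phi$ has a part carried by the vertices, which produces intertwiners, and a part carried by the boundary, which produces amenability. Hence a nonamenable subfactor embeds into some $N_j$ as soon as its right action commutes with every $\Phi(q_j)$ (Theorem \ref{thm-invariant}). This settles cases (i) and (ii). The vertex part also shows that a finite subalgebra which embeds into no $N_j$ contains arbitrarily long unitaries (Theorem \ref{thm-long}), and this settles case (iv).

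In case (iii), the amenability of $A$ gives a convex set of $A$-invariant means, on which the normalizer of $A$ acts. We minimize over this set a quadratic form, the analogue of $\mu\mapsto\sum_\xi\mu(\{\xi\})^2$ for measures on the boundary. As the normalizer is nonamenable, the infimum is zero. Now a long element of a group acting on a tree moves a measure with small atoms close to its own attracting end. We prove an operator version of this fact (Lemma \ref{lem-north-south}). It forces all minimizing nets to have the same limit on the $q_j$. The limit is then invariant under the normalizer, and Theorem \ref{thm-invariant} applies again.

Several ideas come from earlier work. The model for case (iii) is Adams's argument \cite{Ad90} that an amenable equivalence relation acting on trees selects at most two ends. Nonnormal central states and conditional expectations were applied to free products by Boutonnet--Carderi \cite{BC15} and Boutonnet--Houdayer \cite{BH18}. Our treatment of (i) and (ii) is in the spirit of proper proximality \cite{DKP23, DK22}. Cutting a word at a random place is Ozawa's device \cite{Oz06}, and we control it with a variant of the deformation of \cite{IPP08}. Identity \eqref{eq-cotlar} is an operator form of the Cotlar formula of Mei--Ricard \cite{MR17}, whose work was applied to ${\rm II_1}$ factors by Houdayer--Ioana \cite{HI24}. Lemma \ref{lem-malnormal} and Theorem \ref{thm-long} are known in substance \cite{Po83, IPP08, Ue11, BHR14, HU16a}, and the final comparison of the two decompositions follows \cite{Oz06, HU16b}. We include proofs of all of these steps.

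\tableofcontents

\section{Preliminaries}

Subalgebras are unital von Neumann subalgebras. A subalgebra $D\subset M$ is {\em with expectation} if there is a faithful normal conditional expectation $\rE_D:M\to D$, and {\em regular} if its normalizing group $\mathcal N_M(D)$ generates $M$. Amenable means injective. We write $M^\infty=M\ovt\B(\ell^2)$. On the standard Hilbert space we put $\rho(x)\eta=\eta x$, so that $\langle M,D\rangle=\rho(D)'$.

If $A\subset M$ is finite and with expectation, and $M$ is $\sigma$-finite, we fix a faithful normal tracial state $\tau$ on $A$ and let $\xi_A$ be the canonical vector of $\tau\circ\rE_A$. It is cyclic for $M$, and $a\xi_A=\xi_Aa$ for $a\in A$.

A diffuse von Neumann algebra with separable predual has a faithful normal state with diffuse centralizer \cite[Theorem 11.1]{HS90} (see also \cite[Lemma 2.1]{HU16a}). That centralizer contains a sequence of unitaries tending weakly to $0$.

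\subsection*{Popa's intertwining techniques}

We use Popa's criterion in the form given by Houdayer--Isono \cite[Theorem 4.3]{HI17} and Boutonnet--Houdayer \cite[Theorem 2]{BH18}.

\begin{thm}\label{thm-intertwining}
Let $M$ be $\sigma$-finite and let $D,N\subset M$ be subalgebras with expectation. Conditions {\rm(1)} and {\rm(2)} below are equivalent, and we write $D\preceq_MN$ when they hold. If $D$ is finite, they are also equivalent to {\rm(3)}.
\begin{enumerate}
\item There are projections $e\in D$ and $f\in N$, a nonzero partial isometry $v\in eMf$, and a unital normal $\ast$-homomorphism $\theta:eDe\to fNf$ whose range is with expectation, such that $xv=v\theta(x)$ for $x\in eDe$.
\item There is a nonzero normal $D$-bimodular completely positive map from $\langle M,N\rangle$ to $D$.
\item No net $(u_n)$ in $\cU(D)$ satisfies $\rE_N(xu_ny)\to0$ $\sigma$-strongly for all $x,y\in M$.
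\end{enumerate}
\end{thm}

\begin{lem}\label{lem-compress}
Let $M,D,N$ be as above, with $D$ a factor. Let $\Theta$ be a nonzero $M$-bimodular completely positive map with values in $\rho(D)'$.
\begin{enumerate}
\item If $\Theta$ is defined on $\B(\rL^2(M))$, then $D$ is amenable.
\item If $\Theta$ is defined on $\langle M,N\rangle$ and is normal, then $D\preceq_MN$.
\end{enumerate}
\end{lem}

\begin{proof}
The Jones projection $e_D$ satisfies $e_D\rho(D)'e_D=De_D$, so $e_D\Theta(\cdot)e_D$ defines a $D$-bimodular completely positive map into $D$. It is nonzero, because $\Theta(1)\in M'$ and the range of $e_D$ contains a cyclic vector for $M$. This gives (2). The value of the map at $1$ is a scalar, so in (1) it is a multiple of a conditional expectation.
\end{proof}

\subsection*{Free product von Neumann algebras}

\begin{nota}\label{nota}
From now on, $J$ is a nonempty set, the $N_j$ are von Neumann algebras with separable predual and faithful normal states $\varphi_j$, and $(M,\varphi)=\ast_{j\in J}(N_j,\varphi_j)$. We put $H=\rL^2(M)$ and denote by $\Omega$, $\Delta$ and $\sigma$ the vector, the modular operator and the modular group of $\varphi$.
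\end{nota}

A {\em letter} of index $j$ is an element of $\ker\varphi_j$ that is entire analytic for $\sigma$. A {\em word} $w$ is a product of $|w|\geq0$ letters in which consecutive indices differ. We say that $w$ {\em begins} or {\em ends with} $j$ if its first or last letter has index $j$. The words span a weakly dense $\ast$-subalgebra $\Ma\subset M$, which is invariant under $\sigma_z$ for all $z\in\C$. Recall that $H$ is the free product Fock space, where the word $y_1\cdots y_n$ gives the vector $y_1\Omega\otimes\cdots\otimes y_n\Omega$.

Let $P_d$, $P_{<d}$ and $P_{\leq d}$ be the projections onto the closed spans of the words of length $d$, less than $d$ and at most $d$. Let $p_j$ be the projection onto the closed span of the words that begin with $j$, and put $q_j=1-p_j$. Then $H=\rL^2(N_j)\otimes q_jH$, with $N_j$ acting on the first leg. If $w$ ends with $k$, then $S_w:=wq_k$ is the creation operator $\eta\mapsto w\Omega\otimes q_k\eta$. In particular,
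\begin{equation}\label{eq-pingpong}
q_jwq_k=0\quad\text{if $w$ begins with $j$ and ends with $k$.}
\end{equation}
The algebra $\rho(N_k)$ commutes with $p_j$ if $k\neq j$, and with $p_j+P_0$ if $k=j$. Therefore
\begin{equation}\label{eq-finite-rank}
[q_j,\rho(x)]\text{ has finite rank for all }x\in\Ma.
\end{equation}

For each $j$, choose a set $\mathcal L_j$ of letters that is an orthonormal basis of $\rL^2(N_j)\ominus\C\Omega$. The words in these letters form an orthonormal basis $\cW$ of $H$. Let $\cW_d$ consist of those of length $d$. For fixed $d\geq1$, the $S_w$ with $w\in\cW_d$ are partial isometries with orthogonal ranges. By the Gram--Schmidt process, the basis can be {\em adapted} to any finitely many elements of $\Ma$, meaning that they lie in the linear span of $\cW$.

\begin{lem}\label{lem-malnormal}
Let $D$ be diffuse with separable predual. Let $\pi_1:D\to N_j^\infty$ and $\pi_2:D\to N_k^\infty$ be normal, possibly nonunital, $\ast$-homomorphisms such that $\pi_2(D)\subset\pi_2(1)N_k^\infty\pi_2(1)$ is with expectation. Suppose that $x\in M^\infty\pi_2(1)$ satisfies $\pi_1(a)x=x\pi_2(a)$ for all $a\in D$. Then $x\in N_j^\infty$ if $j=k$, and $x=0$ if $j\neq k$.
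\end{lem}

\begin{proof}
Passing to a direct summand of $D$, we may assume that $\pi_2$ is injective. Let $E:\pi_2(1)N_k^\infty\pi_2(1)\to D$ be the expectation followed by $\pi_2^{-1}$. If $j=k$, we subtract $\rE_{N_j^\infty}(x)$ from $x$. In both cases we must then show that $x=0$.

Put $H'=H$ if $j\neq k$, and $H'=H\ominus\rL^2(N_j)$ if $j=k$. Splitting off an initial letter of index $j$ and a final letter of index $k$, when present, identifies the $N_j$-$N_k$-bimodule $H'$ with $\rL^2(N_j)\otimes L\otimes\rL^2(N_k)$ for some Hilbert space $L$. The restriction $X:\rL^2(N_k)\otimes\ell^2\to H'\otimes\ell^2$ of $x$ is right $N_k$-linear. So
$$\Theta(T)=E(X^*(T\otimes1)X),\qquad T\in\B(\rL^2(N_j)\otimes\ell^2),$$
defines a normal positive map, and $\Theta(\pi_1(u)^*T\pi_1(u))=u^*\Theta(T)u$ for $u\in\cU(D)$. Take a faithful normal state $\chi$ on $D$ and unitaries $u_n$ in its centralizer tending weakly to $0$. If $T$ has finite rank, then $\pi_1(u_n)^*T\pi_1(u_n)\to0$ weakly, and hence $\chi(\Theta(T))=0$. By normality $\chi(\Theta(1))=0$, and so $x=0$.
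\end{proof}

\subsection*{Cutting words}

An {\em edge} is a pair $e=(w,j)\in\cW\times J$. The edges form an orthonormal basis of $\cE=H\otimes\ell^2(J)$, on which $\B(H)$ acts through the first leg. Put
$$(|e|,R_e)=\begin{cases}(2|w|-1,\ -wq_j)&\text{if $w$ ends with $j$,}\\(2|w|,\ wp_j)&\text{otherwise.}\end{cases}$$
For group algebras, these are the edges of the Bass--Serre tree of a star of groups with trivial central group, and $|e|$ is the distance to the root. The sum $\sum_{|e|=m}R_eR_e^*$ is the projection onto the words of length greater than $m/2$. So for $0<r<1$ and $s=(1-r^2)^{1/2}$, we obtain a contraction
$$V_r:H\to\cE\otimes H,\qquad V_r\eta=s\sum_er^{|e|}\,e\otimes R_e^*\eta.$$

To study it, let $\widetilde M=\ast_j(N_j\ast\rL(\Z/2\Z))$, let $g_j$ be the generator of the $j$th copy of $\Z/2\Z$, and put $\widetilde H=\rL^2(\widetilde M)\supset H$. The unitaries $t_j=r+{\rm i}sg_j$ lie in the centralizer of the free product state. Hence $\gamma_r=\ast_j\Ad(t_j)$ is a state preserving automorphism of $\widetilde M$. Its implementing unitary $U_r:x\Omega\mapsto\gamma_r(x)\Omega$ tends strongly to $1$ as $r\to1$.

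\begin{lem}\label{lem-cut}
We have $\langle U_r\eta,\eta\rangle=\sum_dr^{2d}\|P_d\eta\|^2$ for $\eta\in H$. For $x\in M$, the bounded family $m_r(x)=\rE_M(|x-\gamma_r^{-1}(x)|^2)$ tends weakly to $0$ as $r\to1$, and
$$|V_rx-(x\otimes1)V_r|^2\leq m_r(x).$$
\end{lem}

\begin{proof}
View $\widetilde M$ as the free product of all the $N_j$ and all the copies of $\rL(\Z/2\Z)$. As a left $M$-module, $\widetilde H\ominus H=\bigoplus_jH\otimes K_j$, where $K_j$ is spanned by the words that begin with $g_j$. The formula
$$\iota_j\eta={\rm i}g_j(t_j^*U_rp_j\eta+U_rq_j\eta)$$
defines an isometry $\iota_j:H\to K_j$. Indeed, the first term in parentheses is a sum of words that begin with a letter of $N_j$, and the second is a sum of words that begin neither with such a letter nor with $g_j$.

Let $y=y_1\cdots y_n$ be a word with indices $j_1,\dots,j_n$. Expanding $\gamma_r(y)$ from the left, up to the first occurrence of some $g_j$, gives
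\begin{align*}
U_ry\Omega=r^{2n}y\Omega+s\sum_{k=1}^n\big(&r^{2k-2}y_1\cdots y_{k-1}\,\iota_{j_k}(y_k\cdots y_n\Omega)\\
&-r^{2k-1}y_1\cdots y_k\,\iota_{j_k}(y_{k+1}\cdots y_n\Omega)\big).
\end{align*}
This proves the first assertion. It also shows that $(1-e_M)U_r=\iota V_r$ on $H$, where $\iota=\bigoplus_j1\otimes\iota_j$ is an $M$-linear isometry. Hence for $\eta\in H$,
$$\|(V_rx-(x\otimes1)V_r)\eta\|^2\leq\|(U_rx-xU_r)\eta\|^2=\langle m_r(x)\eta,\eta\rangle,$$
and the right side tends to $0$ because $U_r\to1$.
\end{proof}

\section{Means on the Bass--Serre tree}

A {\em mean} is a unital completely positive map $\Phi:\B(H)\to\B(H)$ that fixes every element of $M$. Means are $M$-bimodular, and they form a convex set that is compact for pointwise weak convergence. For $u\in\cU(M)$ we put $\Phi^u=\rho(u)^*\Phi(\cdot)\rho(u)$, which is again a mean.

Add an index $0$ to $J$, with $N_0=\C1$. The {\em vertex masses} of a mean $\Phi$ are
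$$a_0=1-\sum_{j\in J}\Phi(p_j),\qquad a_j=\Phi(p_j)-\sum_{y\in\mathcal L_j}y\Phi(q_j)y^*\quad(j\in J).$$
For $j\in J$, the decomposition $H=\rL^2(N_j)\otimes q_jH$ gives $a_j=1-\sup_f\Phi(f\otimes1)$, where $f$ runs over the finite rank projections on $\rL^2(N_j)$. Thus every $a_j$ is positive, does not depend on the basis, and commutes with $N_j$.

Let $H_j=\rL^2(M)\otimes_{N_j}H$ be the separated completion of $M\odot H$ for the form $\langle x\otimes\eta,y\otimes\eta'\rangle=\langle\rE_{N_j}(y^*x)\eta,\eta'\rangle$. The algebra $\langle M,N_j\rangle$ acts normally on its first leg.

\begin{lem}\label{lem-vertex}
Let $\Phi$ be a mean. Put $a=\sum_{j\in J\cup\{0\}}a_j$ and $F_m=\sum_{|e|=m}\Phi(R_eR_e^*)$.
\begin{enumerate}
\item There is an $M$-linear contraction $Y:\bigoplus_{j\in J\cup\{0\}}H_j\to H$ whose restriction $Y_j$ to $H_j$ sends $x\otimes\eta$ to $xa_j^{1/2}\eta$.
\item If $a=0$, then $F_m=1$ for all $m\geq0$.
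\item If $\Phi(P_{<d})=0$, then $\Phi(P_{\leq d})\leq a$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_{-1}=1$. By bimodularity, for $d\geq0$,
$$F_{2d-1}-F_{2d}=\sum_{w\in\cW_d}wa_0w^*,\qquad F_{2d}-F_{2d+1}=\sum_{w\in\cW_d}\sum_jwa_jw^*,$$
where the inner sum is over the $j\in J$ with which $w$ does not end. This gives (2), and also $a=1-F_1$. Telescoping gives $\sum wa_jw^*\leq1$, the sum being over all $j\in J\cup\{0\}$ and all $w\in\cW$ that do not end with $j$.

In an adapted basis, a finite sum of vectors $x\otimes\eta\in H_j$ with $x\in\Ma$ takes the form $\sum w\otimes\eta_{w,j}$, over the same pairs $(w,j)$. Its squared norm is $\sum\|\eta_{w,j}\|^2$. Since $a_j$ commutes with $N_j$, its image under the formula in (1) is $\sum wa_j^{1/2}\eta_{w,j}$. The inequality above now gives (1) by density.

For $y\in\cW_1$ we have $P_{\leq d}S_yS_y^*=S_yP_{<d}S_y^*\leq yP_{<d}y^*$. So for every finite $\mathcal F\subset\cW_1$,
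$$P_{\leq d}\leq1-\sum_{y\in\mathcal F}S_yS_y^*+\sum_{y\in\mathcal F}yP_{<d}y^*.$$
Applying $\Phi$ and letting $\mathcal F$ increase gives $\Phi(P_{\leq d})\leq1-F_1=a$.
\end{proof}

A net $(u_n)$ in $\cU(M)$ will be called {\em long} if $P_{\leq d}\,\rho(u_n)\to0$ strongly for every $d$.

\begin{thm}\label{thm-long}
Let $A\subset M$ be a finite subalgebra with expectation such that $A\npreceq_MN_j$ for all $j\in J$. Then $\cU(A)$ contains a long net.
\end{thm}

\begin{proof}
Let $\mathcal F\subset J$ be finite. By Theorem \ref{thm-intertwining}(2), the diagonal copy of $A$ does not embed into $\bigoplus_{j\in\mathcal F}N_j$ inside $M^{\oplus\mathcal F}$. Condition (3) therefore gives a net $(v_n)$ in $\cU(A)$ such that $\rE_{N_j}(xv_ny)\to0$ $\sigma$-strongly for all $x,y\in M$ and all $j\in J$, hence also for $j=0$. Let $\Pi$ be the projection of $\bigoplus_jH_j$ onto the sum of the subspaces $1\otimes H$. On $H_j$ we have $\Pi xv_n(y\otimes\eta)=1\otimes\rE_{N_j}(xv_ny)\eta$, so $\Pi xv_n\to0$ strongly.

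For any mean, Lemma \ref{lem-vertex}(1) gives $a=Y\Pi Y^*$. Hence for $x\in M$,
$$\|a^{1/2}\rho(v_n)x\xi_A\|=\|\Pi Y^*xv_n\xi_A\|=\|\Pi xv_nY^*\xi_A\|\to0.$$
By Lemma \ref{lem-vertex}(3), if $\Phi(P_{<d})=0$, then every cluster point of $(\Phi^{v_n})$ vanishes on $P_{\leq d}$. The closure of $\{\id^u:u\in\cU(A)\}$ is stable under $\Phi\mapsto\Phi^{v_n}$, and $P_{<0}=0$. By induction and compactness, this closure contains a mean that vanishes on every $P_{\leq d}$. Any net $(u_n)$ for which $\id^{u_n}$ converges to that mean is long.
\end{proof}

\begin{thm}\label{thm-invariant}
Let $D\subset M$ be a nonamenable subfactor with expectation. Suppose that there is a mean $\Phi$ with $\Phi(q_j)\in\rho(D)'$ for all $j\in J$. Then $D\preceq_MN_j$ for some $j\in J$.
\end{thm}

\begin{proof}
Since $M\subset\rho(D)'$, the vertex masses lie in $\rho(D)'$. Suppose that $a_j\neq0$. Then $Y_j$ intertwines the actions of $\rho(D)$ on the second leg of $H_j$ and on $H$. So $T\mapsto Y_j(T\otimes1)Y_j^*$ is a nonzero normal $M$-bimodular completely positive map from $\langle M,N_j\rangle$ to $\rho(D)'$. If $j=0$, we restrict it to $\langle M,N_k\rangle$ for any $k\in J$. Lemma \ref{lem-compress}(2) gives the conclusion.

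It remains to exclude $a=0$. In that case, put $\Theta_r(T)=\Phi(V_r^*(T\otimes1)V_r)$ for $T\in\B(\cE)$. The values of $\Theta_r$ on the diagonal matrix units add up to $s^2\sum_mr^{2m}F_m=1$, and $\Theta_r(1)\leq1$. So $\Theta_r$ is unital and normal. Its values on all matrix units are multiples of operators $\Phi(R_eR_{e'}^*)$. These lie in $\rho(D)'$, because $R_eR_{e'}^*$ belongs to the linear span of $M$ and the sets $Mq_jM$. Hence $\Theta_r$ takes values in $\rho(D)'$.

For $x\in M$ we have $\Theta_r(x)-x=\Phi(V_r^*((x\otimes1)V_r-V_rx))$. Lemma \ref{lem-cut} and the Schwarz inequality give $|\Theta_r(x)-x|^2\leq m_r(x)$. Thus a cluster point of $\Theta_r|_{\B(H)}$ as $r\to1$ is a mean with values in $\rho(D)'$. This contradicts Lemma \ref{lem-compress}(1).
\end{proof}

\section{Structure of free products over arbitrary index sets}

We keep Notation \ref{nota} and locate three kinds of subalgebras of $M$.

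\subsection*{Relative commutants inside free products}

\begin{thm}\label{thm-commutant}
Let $D\subset M$ be a nonamenable subfactor with expectation. Suppose that $(u_n)$ is a net in $\cU(M)$ such that $u_n\to0$ weakly, $[u_n,x]\to0$ $\ast$-strongly for all $x\in D$, and $\|u_n\psi-\psi u_n\|\to0$ for some faithful normal state $\psi$ on $M$. Then $D\preceq_MN_j$ for some $j\in J$.
\end{thm}

\begin{proof}
Let $\Phi$ be a cluster point of $(\id^{u_n})$. For $x\in D$ we have $[\Phi(q_j),\rho(x)]=\Phi([q_j,\rho(x)])$. By Theorem \ref{thm-invariant}, it suffices to show that $\Phi([q_j,\rho(x)])=0$ for all $x\in M$. For $x\in\Ma$ this follows from \eqref{eq-finite-rank}, as $\Phi$ vanishes on finite rank operators.

Let $\xi$ be the canonical vector of $\psi$. The Powers--St\o rmer inequality gives $\|u_n\xi-\xi u_n\|\to0$. So for $x,y\in M$,
$$\|\Phi(q_j\rho(x))y\xi\|\leq\limsup_n\|y\xi u_nx\|\leq\|y\|\,\|\xi x\|.$$
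Thus $x\mapsto\Phi(q_j\rho(x))$ is continuous on bounded sets from the $\ast$-strong to the weak topology. Taking adjoints, so is $x\mapsto\Phi(\rho(x)q_j)$. Kaplansky's density theorem finishes the proof.
\end{proof}

\subsection*{Normalizers inside free products}

For a mean $\Phi$ and $d\geq1$, put
$$\lambda_d(\Phi)=\Big(\sum_{w\in\cW_d}\|\Phi(S_w^*)\Omega\|^2\Big)^{1/2}\leq1,\qquad\lambda(\Phi)=\inf_{d\geq1}\lambda_d(\Phi).$$
The number $\lambda_d(\Phi)$ is the Hilbert--Schmidt norm of a bounded antilinear map on $P_dH$, so it does not depend on the basis. For a measure on the boundary of a tree, it is the $\ell^2$-norm of the masses of the cylinders of depth $d$.

Call $\eta\in H$ {\em $R$-bounded} if $\|x\eta\|\leq R\|x\Omega\|$ for all $x\in M$. The vector $\rho(y)\Omega$ is $\|y\|$-bounded, and so $c\Omega$ is $\|\sigma_{{\rm i}/2}(c)\|$-bounded for $c\in\Ma$. Put $\|c\|_\an=\max_\pm\|\sigma_{\pm{\rm i}/2}(c)\|$, and note that $\|c^*\|_\an=\|c\|_\an$.

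Fix $d\geq1$. For $c\in\Ma$, take a basis adapted to $c^*$ and put
$$X(c)=\sum_{w\in\cW_d}b_w^*S_w^*,\qquad\text{where $b_w\in\Ma$ and }b_w\Omega=S_w^*c^*\Omega.$$
The sum is finite. The map $X$ is linear and vanishes on words of length less than $d$. On a word $y=y'y''$ such that $y''$ has length $d$ and begins with $k$, it is given by $X(y)=y'q_ky''$. So $X(c)$ is the part of the action of $c$ in which at least $d$ letters cancel.

\begin{lem}\label{lem-cotlar}
Every mean $\Phi$ satisfies $\langle\Phi(X(c)^*X(c))\Omega,\Omega\rangle\leq6\|c\|_\an^2\,\lambda_d(\Phi)$.
\end{lem}

\begin{proof}
For words $x,y$, put $[xy]=xy$ if the concatenation of $x$ and $y$ is a word, and $[xy]=0$ otherwise. We extend this notation multilinearly, and to three factors. The map $C:H\otimes P_dH\to H$, $x\Omega\otimes y\Omega\mapsto[xy]\Omega$, is a partial isometry. Below, $w$ and $w'$ run over $\cW_d$, and $k$ and $k'$ are the indices with which they end. Put
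$$\zeta=C^*c\Omega=\sum_{w'}b_{w'}^*\Omega\otimes w'^*\Omega,\qquad\nu^2=\sum_w\|(b_w\otimes1)\zeta\|^2.$$

For $x\in\Ma$, put $x'=x-\frac12\delta_{kk'}\varphi(x)$. We claim that
\begin{equation}\label{eq-cotlar}
S_wxS_{w'}^*=S_w[x'w'^*]+[wx']S_{w'}^*-[wx'w'^*].
\end{equation}
For $x=1$, this holds because $q_kq_{k'}$ equals $q_k$ if $k=k'$, and $q_k+q_{k'}-1$ otherwise. If $x$ is a word that begins with $l$ and ends with $l'$, it follows by expanding
$$w\,(q_k-1_{k\neq l})\,x\,(q_{k'}-1_{k'\neq l'})\,w'^*=0.$$
This last equality comes from \eqref{eq-pingpong}, since $q_k-1_{k\neq l}$ is either $q_l$ or $-p_k=-p_kq_l$, and likewise on the right.

Apply \eqref{eq-cotlar} to $x_{ww'}=b_wb_{w'}^*$ and sum over $w,w'$. We get
\begin{equation}\label{eq-linear}
X(c)^*X(c)=Z+Z^*-m,
\end{equation}
where
$$z_w=\sum_{w'}[x'_{ww'}w'^*],\qquad Z=\sum_wS_wz_w,\qquad m=\sum_w[wz_w].$$
Since $z_w\Omega=C(1-\frac12P_0\otimes p_k)(b_w\otimes1)\zeta$, we have $\sum_w\|z_w\Omega\|^2\leq\nu^2$. Also $m\Omega=Z\Omega$, so $\|m\Omega\|\leq\nu$ and $\varphi(m)=0$. We use \eqref{eq-linear} twice. First,
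$$\langle\Phi(X(c)^*X(c))\Omega,\Omega\rangle=2\operatorname{Re}\sum_w\langle z_w\Omega,\Phi(S_w^*)\Omega\rangle\leq2\nu\lambda_d(\Phi).$$

Second, put $R=\|c\|_\an$. If $\xi$ is $R$-bounded, then $\|Z\xi\|$ and $\|m\xi\|$ are at most $R\nu$. The vectors $c^*\Omega$ and $\Delta c^*\Omega=\sigma_{-{\rm i}}(c^*)\Omega$ are both $R$-bounded, and so
$$|\langle X(c)^*X(c)\Delta c^*\Omega,c^*\Omega\rangle|\leq3R^2\nu.$$
We compute this inner product. Put $h=\sum_wb_w^*b_w$, and recall that $\langle\Delta c^*\Omega,y\Omega\rangle=\langle y^*\Omega,c\Omega\rangle$ for $y\in M$. Then
\begin{align*}
\langle X(c)^*X(c)\Delta c^*\Omega,c^*\Omega\rangle
&=\sum_{w'}\langle\Delta c^*\Omega,S_{w'}b_{w'}h\Omega\rangle
=\sum_{w'}\langle[(hb_{w'}^*)w'^*]\Omega,c\Omega\rangle\\
&=\langle C(h\otimes1)\zeta,c\Omega\rangle=\langle(h\otimes1)\zeta,\zeta\rangle=\nu^2.
\end{align*}
Hence $\nu\leq3R^2$, which proves the lemma.
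\end{proof}

\begin{lem}\label{lem-north-south}
Let $\Phi$ be a mean, $j\in J$, $d\geq1$ and $c\in\Ma$. If $\eta'$ is $1$-bounded, then
$$|\langle(\Phi(q_j)-q_j)c\Omega,\eta'\rangle|\leq\|P_{<d}\,c\Omega\|+4\|c\|_\an\,\lambda_d(\Phi)^{1/2}.$$
\end{lem}

\begin{proof}
Let $y=y'y''$ be a word that begins with $l$, where $y''$ has length $d$ and begins with $k$. Then $y-X(y)=y'p_ky''$ has range in $p_lH$. This is clear if $y'=1$, and follows from \eqref{eq-pingpong} otherwise. So $q_j(y-X(y))$ equals $0$ if $l=j$, and $y-X(y)$ if $l\neq j$.

Let $c_1$ be the part of $c$ made of words of length at least $d$, and let $c_2$ be the part of $c_1$ made of words that do not begin with $j$. By linearity, $q_jc_1-c_2=q_jX(c)-X(c_2)$. Applying $\Phi$ and evaluating at $\Omega$ gives
$$(\Phi(q_j)-q_j)c_1\Omega=\Phi(q_jX(c))\Omega-\Phi(X(c_2))\Omega.$$
By the Schwarz inequality and Lemma \ref{lem-cotlar}, the first term on the right has norm at most $\sqrt6\,\|c\|_\an\lambda_d(\Phi)^{1/2}$. Write $X(c_2)=\sum_wb_w^*S_w^*$, with $\sum_w\|b_w\Omega\|^2=\|c_2^*\Omega\|^2\leq\|c^*\Omega\|^2\leq\|c\|_\an^2$. Then
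$$|\langle\Phi(X(c_2))\Omega,\eta'\rangle|=\Big|\sum_w\langle\Phi(S_w^*)\Omega,b_w\eta'\rangle\Big|\leq\|c\|_\an\,\lambda_d(\Phi).$$
Finally, $\|\Phi(q_j)-q_j\|\leq1$ and $(c-c_1)\Omega=P_{<d}\,c\Omega$.
\end{proof}

The next lemma lets us apply this estimate to the unitaries of a finite subalgebra. When $\varphi$ is a trace, it follows at once from Kaplansky's theorem.

\begin{lem}\label{lem-smoothing}
Let $A\subset M$ be finite and with expectation, $\eta\in H$ and $\varepsilon>0$. There is $R>0$ such that for every $u\in\cU(A)$, some $c\in\Ma$ satisfies $\|c\|_\an\leq R$ and $\|\rho(u)\eta-c\Omega\|\leq\varepsilon$.
\end{lem}

\begin{proof}
We may assume that $\eta=x\xi_A$ with $x\in M$, so that $\rho(u)\eta=xu\xi_A$. Choose $y\in M$ with $\|x\|\,\|\xi_A-y\Omega\|<\varepsilon/3$. For each $u$, Kaplansky's theorem applied to $xuy$ gives $c_0\in\Ma$ with $\|c_0\|\leq\|x\|\|y\|$ and $\|\rho(u)\eta-c_0\Omega\|\leq\varepsilon/3$.

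Let $v_t$ be the Connes cocycle of $\varphi$ with respect to $\tau\circ\rE_A$. Then $\Delta^{{\rm i}t}xu\xi_A=\sigma_t(x)v_tu\xi_Av_t^*$. Since $u\xi_A=\xi_Au$, we get
$$\|(\Delta^{{\rm i}t}-1)\rho(u)\eta\|\leq\|x\|\,\|\xi_Av_t^*-\xi_A\|+\|(\sigma_t(x)v_t-x)\xi_A\|,$$
which tends to $0$ as $t\to0$, uniformly in $u$. Choose $n$, independent of $u$, so that the Gaussian $f(t)=(n/\pi)^{1/2}e^{-nt^2}$ satisfies $\|\int f(t)(\Delta^{{\rm i}t}-1)\rho(u)\eta\,dt\|\leq\varepsilon/3$. The element $c_1=\int f(t)\sigma_t(c_0)\,dt$ then satisfies $\|\rho(u)\eta-c_1\Omega\|\leq2\varepsilon/3$, and
$$\|\sigma_{\pm{\rm i}/2}(c_1)\|=\Big\|\int f(t\mp{\rm i}/2)\sigma_t(c_0)\,dt\Big\|\leq e^{n/4}\|x\|\|y\|.$$
As $c_0$ is analytic, the Riemann sums $c\in\Ma$ of the integral defining $c_1$ satisfy $\sigma_z(c)\to\sigma_z(c_1)$ in norm for $z=0,\pm{\rm i}/2$. So $R=e^{n/4}\|x\|\|y\|+1$ works.
\end{proof}

\begin{thm}\label{thm-normalizer}
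Let $Q\subset M$ be a nonamenable subfactor with expectation. Let $A\subset Q$ be a regular, finite, amenable subalgebra with expectation such that $A'\cap M=\cZ(A)$. Then $A\preceq_MN_j$ or $Q\preceq_MN_j$ for some $j\in J$.
\end{thm}

\begin{proof}
Let $\cK$ be the convex set of means with values in $\rho(A)'$. Since $\rho(A)'$ is injective, $\cK$ contains a conditional expectation onto it. For $u\in\mathcal N_Q(A)$, the map $\Phi\mapsto\Phi^u$ is a bijection of $\cK$.

\smallskip
{\bf Step 1.} {\em There is a net $(\Phi_n)$ in $\cK$ such that $\lambda(\Phi_n^u)\to0$ for all $u\in\mathcal N_Q(A)$.}

Applying $\Phi\in\cK$ to the entries of the column $V_r$ gives an operator
$$\Lambda_r(\Phi):H\to\cE\otimes H,\qquad\Lambda_r(\Phi)\eta=s\sum_er^{|e|}\,e\otimes\Phi(R_e^*)\eta.$$
By the Schwarz inequality, it is a contraction. Applying $\Phi$ to the entries of $V_rx-(x\otimes1)V_r$ in the same way, and using Lemma \ref{lem-cut}, gives
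\begin{equation}\label{eq-almost-linear}
|\Lambda_r(\Phi)x-(x\otimes1)\Lambda_r(\Phi)|^2\leq m_r(x)\qquad(x\in M).
\end{equation}
Fix an ultrafilter along which $r\to1$. For $\Phi$ in the linear span of $\cK$, define the weak limit $\kappa(\Phi)=\lim_r\Lambda_r(\Phi)^*\Lambda_r(\Phi)$. It commutes with $\rho(A)$, and with $M$ by \eqref{eq-almost-linear}. So it lies in $\rho(A'\cap M)=\rho(\cZ(A))$. Moreover,
\begin{equation}\label{eq-equivariance}
\Lambda_r(\Phi^u)=(1\otimes\rho(u)^*)\Lambda_r(\Phi)\rho(u),\qquad\kappa(\Phi^u)=\rho(u)^*\kappa(\Phi)\rho(u).
\end{equation}

If $\Phi,\Phi'\in\cK$ and $z\in\rho(\cZ(A))$ is a projection, then $z\Phi+(1-z)\Phi'$ lies in $\cK$, and $\kappa$ takes the value $z\kappa(\Phi)+(1-z)\kappa(\Phi')$ on it. So the subset $\kappa(\cK)$ of the abelian algebra $\rho(\cZ(A))$ is directed downwards. Let $h$ be its infimum, and choose $\Phi_n\in\cK$ with $\kappa(\Phi_n)\to h$ strongly. Let $u\in\mathcal N_Q(A)$. By \eqref{eq-equivariance}, $h$ commutes with $\rho(u)$, and so $\kappa(\Phi_n^u)\to h$ as well. Convexity of $\cK$ and the parallelogram law give
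\begin{equation}\label{eq-parallelogram}
0\leq\kappa(\Phi_n-\Phi_n^u)\leq2\kappa(\Phi_n)+2\kappa(\Phi_n^u)-4h\to0.
\end{equation}
After passing to a subnet, we may define
$$\Theta(T)=\lim_n\lim_r\Lambda_r(\Phi_n)^*(T\otimes1)\Lambda_r(\Phi_n),\qquad T\in\B(H).$$
This map is completely positive, and it is $M$-bimodular by \eqref{eq-almost-linear}. Replacing $\Phi_n$ with $\Phi_n^u$ turns $\Theta(T)$ into $\rho(u)^*\Theta(T)\rho(u)$ by \eqref{eq-equivariance}, and leaves it unchanged by \eqref{eq-parallelogram}. As $A$ is regular in $Q$, the range of $\Theta$ lies in $\rho(Q)'$. Lemma \ref{lem-compress}(1) forces $h=\Theta(1)=0$.

Finally, keeping only the edges with $|e|$ odd, we have for every $\Phi\in\cK$
$$\|\Lambda_r(\Phi)\Omega\|^2\geq s^2\sum_{d\geq1}r^{4d-2}\lambda_d(\Phi)^2\geq\frac{r^2}{1+r^2}\,\lambda(\Phi)^2.$$
Hence $\lambda(\Phi_n^u)^2\leq2\langle\kappa(\Phi_n^u)\Omega,\Omega\rangle\to0$.

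\smallskip
{\bf Step 2.} {\em If $A\npreceq_MN_j$ for all $j\in J$, then $Q\preceq_MN_j$ for some $j\in J$.}

Theorem \ref{thm-long} gives a long net $(v_k)$ in $\cU(A)$, and we may assume that $\id^{v_k}$ converges to a mean $\Psi$. Fix $j\in J$, $\eta\in H$, a $1$-bounded vector $\eta'$ and $\varepsilon>0$. Let $R$ be given by Lemma \ref{lem-smoothing}. For $\Phi\in\cK$, the operator $\Phi(q_j)$ commutes with $\rho(v_k)$, and so
$$\langle(\Phi(q_j)-\id^{v_k}(q_j))\eta,\eta'\rangle=\langle(\Phi(q_j)-q_j)\rho(v_k)\eta,\rho(v_k)\eta'\rangle.$$
The vector $\rho(v_k)\eta'$ is $1$-bounded. By Lemmas \ref{lem-north-south} and \ref{lem-smoothing}, the right side is at most $2\varepsilon+\|P_{<d}\,\rho(v_k)\eta\|+4R\lambda_d(\Phi)^{1/2}$ in absolute value, for every $d$. Taking the limit in $k$ and then the infimum in $d$, we obtain
$$|\langle(\Phi(q_j)-\Psi(q_j))\eta,\eta'\rangle|\leq2\varepsilon+4R\lambda(\Phi)^{1/2}\qquad(\Phi\in\cK).$$
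Here $R$ does not depend on $\Phi$, and the $1$-bounded vectors are total in $H$. Step 1 now shows that $\Phi_n^u(q_j)\to\Psi(q_j)$ weakly for every $u\in\mathcal N_Q(A)$. Comparing with the case $u=1$ gives $\rho(u)^*\Psi(q_j)\rho(u)=\Psi(q_j)$. Thus $\Psi(q_j)\in\rho(Q)'$ for all $j$, and Theorem \ref{thm-invariant} applies.
\end{proof}

\subsection*{Relative property (T) subalgebras inside free products}

Let $(Q,\tau)$ be a ${\rm II_1}$ factor. Relative property (T) for $A\subset Q$ has the following bimodule form \cite[Proposition 4.1 and Definition 4.2.1]{Po06}. For every $\varepsilon>0$ there are a finite set $\mathcal F\subset Q$ and $\delta>0$ with this property: if a vector $\xi$ in a $Q$-bimodule satisfies $\|x\xi-\xi x\|\leq\delta$ for $x\in\mathcal F$, and both functionals $\langle\,\cdot\,\xi,\xi\rangle$ and $\langle\xi\,\cdot\,,\xi\rangle$ are within $\delta$ of $\tau$ in norm, then $\xi$ is within $\varepsilon$ of an $A$-central vector.

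\begin{thm}\label{thm-T}
Let $Q\subset M$ be a ${\rm II_1}$ subfactor with expectation, and let $A\subset Q$ have relative property {\rm(T)}. Then $A\preceq_MN_j$ for some $j\in J$.
\end{thm}

\begin{proof}
Make $\widetilde H$ a $Q$-bimodule by $x\cdot\zeta\cdot y=\gamma_r(x)\zeta y$, and put $\xi=\xi_Q\in H$. Since $U_r\to1$, for $r$ close to $1$ the vector $\xi$ is within $1/4$ of an $A$-central vector, and $\|U_r\xi-\xi\|\leq1/4$. For $u\in\cU(A)$ we have $U_r(\xi u)=\gamma_r(u)U_r\xi$, and hence $\|U_r(\xi u)-\xi u\|\leq3/4$. On the other hand, Lemma \ref{lem-cut} gives $\langle U_r(\xi u_n),\xi u_n\rangle\to0$ along any long net. So $\cU(A)$ contains no long net, and Theorem \ref{thm-long} applies.
\end{proof}

\section{Proof of the Main Theorem}

\begin{prop}\label{prop-location}
Keep Notation \ref{nota}, and assume that the $N_j$ are factors. Let $Q\subset M$ be a subfactor with expectation that belongs to $\Cdec$. Suppose that $D'\cap M\subset Q$ for every diffuse subalgebra $D\subset Q$ with expectation. Then there are $j\in J$ and a unitary $U\in M^\infty$ such that $U^*Q^\infty U\subset N_j^\infty$.
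\end{prop}

\begin{proof}
We first find $j\in J$ and a diffuse regular subalgebra $D\subset Q$ with expectation such that $D\preceq_MN_j$.

\smallskip
{\bf Case (i).} Write $Q=Q_1\ovt Q_2$ with $Q_1$ and $Q_2$ diffuse and $Q_2$ nonamenable. Choose faithful normal states $\chi_1$ and $\chi_2$ on these factors, and unitaries $u_n$ in the centralizer of $\chi_1$ that tend weakly to $0$. Theorem \ref{thm-commutant} applies to $D=Q_2$, with $\psi=(\chi_1\otimes\chi_2)\circ\rE_Q$.

\smallskip
{\bf Case (ii).} When $Q'\cap Q^\omega$ is diffuse, so is the asymptotic centralizer $Q_\omega$, by \cite[Section 5]{AH14} and \cite[Corollary 3.8]{Co74} (see also \cite[Corollary 2.6]{HR15}). Represent a unitary of trace zero in $Q_\omega$ by unitaries $u_n\in Q$. Along $\omega$, they tend weakly to $0$ and asymptotically commute with every element and every normal state of $Q$. Theorem \ref{thm-commutant} applies to $D=Q$.

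\smallskip
{\bf Case (iii).} The algebra $A$ is diffuse. Otherwise some direct summand $Az$ would be a type ${\rm I}$ factor with trivial relative commutant in $zQz$, and $Q$ would be of type ${\rm I}$. Hence $A'\cap M=A'\cap Q=\cZ(A)$. By Theorem \ref{thm-normalizer}, we can take $D=A$ or $D=Q$.

\smallskip
{\bf Case (iv).} By Theorem \ref{thm-T}, we can take for $D$ the given regular subalgebra.

\smallskip
Now let $e,f,v,\theta$ be as in Theorem \ref{thm-intertwining}(1), and let $z$ be the central support of $e$ in $D$. Choose $w\in D^\infty$ with $w^*w=e\otimes1$ and $ww^*=z\otimes1$. Put $V=w(v\otimes1)$ and $\pi(x)=(\theta\otimes\id)(w^*xw)$ for $x\in D^\infty$. Then $xV=V\pi(x)$, and $\pi(D^\infty)$ is with expectation in $(fN_jf)^\infty$. If $u\in\cU(Q^\infty)$ normalizes $D^\infty$, then
$$\pi(uxu^*)\,V^*uV=V^*uV\,\pi(x)\qquad(x\in D^\infty).$$
Lemma \ref{lem-malnormal} gives $V^*uV\in N_j^\infty$. By regularity, $V^*Q^\infty V\subset N_j^\infty$.

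The projection $VV^*$ commutes with $D^\infty$, so it has the form $p\otimes1$ with $p\in D'\cap M\subset Q$. Also $V^*V=v^*v\otimes1\in N_j^\infty$. These are infinite projections in the $\sigma$-finite factors $Q^\infty$ and $N_j^\infty$. Take isometries $a\in Q^\infty$ and $b\in N_j^\infty$ with $aa^*=VV^*$ and $bb^*=V^*V$. Then $U=a^*Vb$ is the required unitary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
All the results above apply to each of the two decompositions of $M=N$. By Lemma \ref{lem-malnormal}, every $M_i$ and every $N_j$ satisfies the relative commutant hypothesis of Proposition \ref{prop-location}. So there are maps $\alpha:I\to J$ and $\beta:J\to I$ and unitaries $U_i,W_j\in M^\infty$ such that
$$U_i^*M_i^\infty U_i\subset N_{\alpha(i)}^\infty,\qquad W_j^*N_j^\infty W_j\subset M_{\beta(j)}^\infty.$$
Fix $i$, and put $j=\alpha(i)$ and $x=U_iW_j$. The algebra $x^*M_i^\infty x$ is contained in $M_{\beta(j)}^\infty$. It is with expectation there, because it is with expectation in $M^\infty$. Lemma \ref{lem-malnormal} gives $\beta(j)=i$ and $x\in M_i^\infty$. Hence
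$$M_i^\infty=x^*M_i^\infty x\subset W_j^*N_j^\infty W_j\subset M_i^\infty,$$
and so $U_i^*M_i^\infty U_i=N_j^\infty$. By symmetry, $\alpha\circ\beta=\id_J$. This proves (1).

If $M_i$ is of type ${\rm III}$, then so is $N_j$. There are then isometries $a\in M_i^\infty$ and $b\in N_j^\infty$ with $aa^*=bb^*=1\otimes e_{11}$. The element $aU_ib^*$ equals $u\otimes e_{11}$ for some $u\in\cU(M)$, and $u^*M_iu=N_j$. By Lemma \ref{lem-malnormal}, distinct $N_j$ are never unitarily conjugate. So $\alpha$ is unique, which proves (2).
\end{proof}

\section{Further results}

Taking $Q=M$ in the argument above also recovers, in the following setting, the known theorems on primeness \cite{CH10}, fullness \cite{Ue11} and absence of Cartan subalgebras \cite{Io15, BHR14}.

\begin{cor}
In Notation \ref{nota}, suppose that $M$ is a nonamenable factor with separable predual and that at least two of the $N_j$ differ from $\C$. Then $M\notin\Cdec$.
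\end{cor}

\begin{proof}
Suppose that $M\in\Cdec$, and follow the proof of Proposition \ref{prop-location} with $Q=M$. Factoriality of the $N_j$ is used only in its last paragraph. So we obtain $j$ and a partial isometry $V\neq0$ with $V^*M^\infty V\subset N_j^\infty$. This gives a nonzero projection $p=v^*v\in N_j$ with $pMp\subset N_j$. But for a nonzero letter $y$ of another index, $pyp$ is orthogonal to $N_j$ and $\|pyp\Omega\|^2=\varphi(p)^2\varphi(y^*y)>0$, a contradiction.
\end{proof}

\begin{thebibliography}{BHR14}

\bibitem[Ad90]{Ad90} S.~Adams, {\em Trees and amenable equivalence relations}. Ergodic Theory Dynam. Systems {\bf 10} (1990), 1--14.

\bibitem[AH14]{AH14} H.~Ando, U.~Haagerup, {\em Ultraproducts of von Neumann algebras}. J. Funct. Anal. {\bf 266} (2014), 6842--6913.

\bibitem[As09]{As09} J.~Asher, {\em A Kurosh-type theorem for type ${\rm III}$ factors}. Proc. Amer. Math. Soc. {\bf 137} (2009), 4109--4116.

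\bibitem[BC15]{BC15} R.~Boutonnet, A.~Carderi, {\em Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}. Geom. Funct. Anal. {\bf 25} (2015), 1688--1705.

\bibitem[BH18]{BH18} R.~Boutonnet, C.~Houdayer, {\em Amenable absorption in amalgamated free product von Neumann algebras}. Kyoto J. Math. {\bf 58} (2018), 583--593. arXiv:1606.00808.

\bibitem[BHR14]{BHR14} R.~Boutonnet, C.~Houdayer, S.~Raum, {\em Amalgamated free product type ${\rm III}$ factors with at most one Cartan subalgebra}. Compos. Math. {\bf 150} (2014), 143--174.

\bibitem[CH10]{CH10} I.~Chifan, C.~Houdayer, {\em Bass--Serre rigidity results in von Neumann algebras}. Duke Math. J. {\bf 153} (2010), 23--54.

\bibitem[Co74]{Co74} A.~Connes, {\em Almost periodic states and factors of type ${\rm III_1}$}. J. Funct. Anal. {\bf 16} (1974), 415--445.

\bibitem[DK22]{DK22} C.~Ding, S.~Kunnawalkam Elayavalli, {\em On the structure of relatively biexact group von Neumann algebras}. arXiv:2211.05298.

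\bibitem[DKP23]{DKP23} C.~Ding, S.~Kunnawalkam Elayavalli, J.~Peterson, {\em Properly proximal von Neumann algebras}. Duke Math. J. {\bf 172} (2023), 2821--2894.

\bibitem[DP23]{DP23} C.~Ding, J.~Peterson, {\em Biexact von Neumann algebras}. arXiv:2309.10161.

\bibitem[HS90]{HS90} U.~Haagerup, E.~St\o rmer, {\em Equivalence of normal states on von Neumann algebras and the flow of weights}. Adv. Math. {\bf 83} (1990), 180--262.

\bibitem[HI24]{HI24} C.~Houdayer, A.~Ioana, {\em Asymptotic freeness in tracial ultraproducts}. Forum Math. Sigma {\bf 12} (2024).

\bibitem[HI17]{HI17} C.~Houdayer, Y.~Isono, {\em Unique prime factorization and bicentralizer problem for a class of type ${\rm III}$ factors}. Adv. Math. {\bf 305} (2017), 402--455.

\bibitem[HR15]{HR15} C.~Houdayer, S.~Raum, {\em Asymptotic structure of free Araki--Woods factors}. Math. Ann. {\bf 363} (2015), 237--267.

\bibitem[HU16a]{HU16a} C.~Houdayer, Y.~Ueda, {\em Asymptotic structure of free product von Neumann algebras}. Math. Proc. Cambridge Philos. Soc. {\bf 161} (2016), 489--516.

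\bibitem[HU16b]{HU16b} C.~Houdayer, Y.~Ueda, {\em Rigidity of free product von Neumann algebras}. Compos. Math. {\bf 152} (2016), 2461--2492. arXiv:1507.02157.

\bibitem[Io15]{Io15} A.~Ioana, {\em Cartan subalgebras of amalgamated free product ${\rm II_1}$ factors}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015), 71--130.

\bibitem[IPP08]{IPP08} A.~Ioana, J.~Peterson, S.~Popa, {\em Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}. Acta Math. {\bf 200} (2008), 85--153.

\bibitem[MR17]{MR17} T.~Mei, \'E.~Ricard, {\em Free Hilbert transforms}. Duke Math. J. {\bf 166} (2017), 2153--2182.

\bibitem[Oz06]{Oz06} N.~Ozawa, {\em A Kurosh-type theorem for type ${\rm II_1}$ factors}. Int. Math. Res. Not. (2006), Art. ID 97560.

\bibitem[OP10]{OP10} N.~Ozawa, S.~Popa, {\em On a class of ${\rm II_1}$ factors with at most one Cartan subalgebra}. Ann. of Math. {\bf 172} (2010), 713--749.

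\bibitem[Pe09]{Pe09} J.~Peterson, {\em $L^2$-rigidity in von Neumann algebras}. Invent. Math. {\bf 175} (2009), 417--433.

\bibitem[Po83]{Po83} S.~Popa, {\em Orthogonal pairs of $\ast$-subalgebras in finite von Neumann algebras}. J. Operator Theory {\bf 9} (1983), 253--268.

\bibitem[Po06]{Po06} S.~Popa, {\em On a class of type ${\rm II_1}$ factors with Betti numbers invariants}. Ann. of Math. {\bf 163} (2006), 809--899.

\bibitem[PV14]{PV14} S.~Popa, S.~Vaes, {\em Unique Cartan decomposition for ${\rm II_1}$ factors arising from arbitrary actions of free groups}. Acta Math. {\bf 212} (2014), 141--198.

\bibitem[TY25]{TY25} K.~Toyosawa, Z.~Yang, {\em On relative biexactness of amalgamated free product von Neumann algebras}. arXiv:2505.19508.

\bibitem[Ue11]{Ue11} Y.~Ueda, {\em Factoriality, type classification and fullness for free product von Neumann algebras}. Adv. Math. {\bf 228} (2011), 2647--2671.

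\bibitem[Va14]{Va14} S.~Vaes, {\em Normalizers inside amalgamated free product von Neumann algebras}. Publ. Res. Inst. Math. Sci. {\bf 50} (2014), 695--721.

\end{thebibliography}

\end{document}
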